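\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}

\title{\bf Counting Entities Without Linking Records:\\ Minimax Rates and Sharp Thresholds for Microclustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entity resolution is often carried out in order to learn the number $K$ of distinct entities behind $n$ noisy records. Simulations have suggested that entities can be counted even when their records cannot be linked. We determine when this is so, for arbitrary distributions of the entities and of the noise. The answer is given by explicit quantities $J_2,J_3,\dots$, which we call \emph{sibling informations}. If clusters have at most $m$ records, the minimax squared error for $K/n$ is $\max_{2\le k\le m}\min(1,1/J_k)$, up to an additive $1/n$ and constants that depend only on $m$. If cluster sizes have exponential tails, $K$ can be estimated consistently if and only if every $J_k$ diverges. Linking, by contrast, requires $J_k$ to be of order $n$. Posteriors based on exchangeable sequences of clusters attain these limits. For records with $c\log n$ categorical fields we obtain a sharp threshold for $c$, given by a single-letter formula and attained without knowing the noise distribution. It is positive, it lies strictly below the threshold for linking, and the ratio of the two tends to $1/6$ under heavy distortion.
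\end{abstract}

\section{Introduction}

Entity resolution (ER) groups the records of noisy databases according to the entity that they describe. It is a microclustering task, since each entity contributes few records however large the databases become. Betancourt, Zanella and Steorts (2022), hereafter BZS, introduced exchangeable sequences of clusters (ESC) as priors for this task and described how these priors behave before any data are seen. What the data can reveal is a separate question. BZS leave open how much information must be collected on each record, and in particular whether a logarithmic number of features is enough.

In many applications the links are only a means of obtaining a count, such as the number of documented deaths in a conflict (Chen, Shrivastava and Steorts, 2018). Johndrow, Lum and Dunson (2018) showed that accurate linking is impossible unless entities are very well separated. They also reported a simulation in which estimates of population size stayed accurate while the links deteriorated, and they recommended turning to such coarser inferences. To our knowledge, no theory says when this succeeds.

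Our main contribution is to settle the question for the number of entities present in the data, with matching upper and lower bounds that hold for every record model. We define the sibling informations $J_k$ and show that the $k$th factorial moment of the cluster sizes can be estimated with error $J_k^{-1/2}$ and no better (section~\ref{sec:moments}). This gives the minimax rate for the number of entities and a necessary and sufficient condition for consistency (section~\ref{sec:limits}). Next, we show that ESC posteriors attain these limits (section~\ref{sec:posterior}). We then specialize to categorical fields, where we find the exact number of fields, to first order, that counting requires (section~\ref{sec:cat}). Open problems are collected in section~\ref{sec:discussion}, and all proofs are in the appendices.

\section{Notation and Background}

In this section, we fix the model for the records and recall the facts about ESC priors that are used later.

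\subsection{Notation}

Write $[n]=\{1,\dots,n\}$ and $(s)_k=s(s-1)\cdots(s-k+1)$. Let $\cP(A)$ be the set of partitions of a finite set $A$, where $\cP(\emptyset)$ contains only the empty partition. For a random variable $X$, put $\|X\|_r=(\E|X|^r)^{1/r}$.

We observe records $x_1,\dots,x_n$ in a $\sigma$-finite measure space $(\cX,dx)$. An unknown partition $\Pi_n$ of $[n]$ divides them into $K$ clusters of sizes $s_1,\dots,s_K$. A \emph{record model} consists of a distribution $G$ and a family of densities $w(\cdot\mid y)$. Independently for each cluster, an entity $y$ is drawn from $G$, and the records of the cluster are drawn independently from $w(\cdot\mid y)$. Thus $k$ records of one entity have density
\[
p_k(x_1,\dots,x_k)=\int\prod_{i=1}^kw(x_i\mid y)\,G(dy).
\]
For $\pi\in\cP(A)$ we write $p_\pi=\prod_{B\in\pi}p_{|B|}(x_B)$. The record model may change arbitrarily with $n$. It is known to the statistician except in Theorem~\ref{thm:adapt}. Constants $C$ never depend on $n$, and in section~\ref{sec:main} they do not depend on the record model.

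Let $a_k=\sum_j(s_j)_k$ be the number of ordered $k$-tuples of distinct records that share an entity. Since $\sum_{k\ge1}(-1)^{k-1}\binom sk=1$ for $s\ge1$,
\begin{equation}\label{eq:K}
K=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,a_k .
\end{equation}

\subsection{Background on exchangeable sequences of clusters}

Let $\mu$ be a distribution on the positive integers with $\mu_1>0$ and finite mean. The ESC model draws sizes $S_1,S_2,\dots$ independently from $\mu$, conditions on the event $E_n$ that some partial sum equals $n$, and labels the records uniformly at random. By Proposition 2 of BZS, the probability of a partition is proportional to
\begin{equation}\label{eq:eppf}
K!\prod_{j=1}^Ks_j!\,\mu_{s_j}.
\end{equation}
We denote by $\PP_\mu$ the resulting law of the partition and the records. Total variation distances $\TV(\PP_\mu,\PP_{\mu'})$ always refer to the records alone. Put
\[
e_n(\mu)=\Pr(E_n\mid\mu),\qquad \nu_s=\frac{\mu_s}{\sum_\ell\ell\mu_\ell},\qquad |\nu|=\sum_s\nu_s,\qquad \phi_k(\mu)=\sum_s(s)_k\nu_s .
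\]
The map $\mu\mapsto\nu$ is a bijection onto the nonnegative sequences with $\nu_1>0$ and $\sum_ss\nu_s=1$. The renewal theorem gives $e_n(\mu)\to|\nu|$, so $\inf_ne_n(\mu)>0$. As in Theorems 1 and 2 of BZS, the law of large numbers therefore survives the conditioning:
\begin{equation}\label{eq:lln}
\frac1n\sum_{j=1}^Kf(s_j)\to\sum_sf(s)\nu_s\quad\text{in probability, whenever }\sum_s|f(s)|\mu_s<\infty .
\end{equation}
In particular $K/n\to|\nu|$ and $a_k/n\to\phi_k(\mu)$.

If $\mu$ has a prior $P$, conditioning on $E_n$ makes its law proportional to $e_n(\mu)P(d\mu)$. The ESC-D prior of BZS takes $\mu$ to be a Dirichlet process whose base distribution is a truncated negative binomial with random parameters. Let $\cM$ be the set of $\mu$ with $\mu_1>0$ and $\sum_se^{ts}\mu_s<\infty$ for some $t>0$. The base distribution has a geometric tail, so a draw from the ESC-D prior almost surely lies in $\cM$ and has full support.

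\section{Sibling Information and the Number of Entities}\label{sec:main}

In this section, we identify the quantities that govern counting. Suppose that we inspect $k$ records and ignore all the others. Each partition $\pi$ is a possible account of which of them share an entity, and about $n^{|\pi|}$ tuples in the data follow that account.

\begin{definition}
For a nonempty finite set $A$, let
\[
\rho_A=\sum_{\pi\in\cP(A)}n^{|\pi|}p_\pi,\qquad g_A=\frac{n\,p_{|A|}}{\rho_A},
\]
with $0/0=0$ and $\rho_\emptyset=1$. Write $\rho_k$ and $g_k$ when $A=[k]$. The \emph{sibling information} of order $k$ is
\[
J_k=n\int g_k\,p_k=\int\frac{(np_k)^2}{\rho_k},\qquad\text{and}\qquad \bar J_k=\max(1,J_k).
\]
\end{definition}

Up to constants, $g_k$ is the probability that the $k$ records share an entity given their values, and $J_k$ is the sum of this probability over the tuples that really do. We have $0<J_k\le n$ and $J_1=n$.

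\subsection{Estimating the moments of the cluster sizes}\label{sec:moments}

First, we construct an estimator of $a_k$. Let $A$ and $D$ be disjoint. For a bounded function $u$ on $\cX^{A\cup D}$ and an integrable function $f$ on $\cX^D$, let
\[
u[f](x_A)=\int u(x_A,x_D)f(x_D)\,dx_D .
\]
For $u$ on $\cX^A$, let $U_A(u)$ be the sum of $u$ over all tuples of distinct records indexed by $A$, with $U_\emptyset(u)=u$. Given integrable functions $f_j$ on $\cX^j$, write $f_\tau=\prod_{B\in\tau}f_{|B|}(x_B)$, with arguments in increasing order of index, and set
\begin{equation}\label{eq:kappahat}
\hat\kappa^f_k(u)=\sum_{D\subseteq[k]}\ \sum_{\tau\in\cP(D),\ \tau\ne\{[k]\}}(-1)^{|\tau|}\,U_{[k]\setminus D}\big(u[f_\tau]\big).
\end{equation}
This is a sum of $u$ over $k$-tuples, corrected for the tuples that come from several entities. It involves only $f_1,\dots,f_{k-1}$. Put $\hat a_1=n$ and define recursively
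\[
\hat a_k=\frac n{J_k}\,\hat\kappa_k^f(g_k)\quad\text{with } f_j=\hat a_jp_j,
\]
unless $J_k<1$, in which case $\hat a_k=0$. No record is ever linked to another.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $k\ge1$ and $r\ge2$ there is $Q=Q(k,r)$ such that, for every fixed partition with $\sum_js_j^Q\le\Lambda n$,
\[
\|\hat a_k-a_k\|_r\le C\,n\,\bar J_k^{-1/2},\qquad C=C(k,r,\Lambda).
\]
\end{theorem}
The proof is in Appendix~\ref{app:upper}. The bound involves $J_k$ alone, even when moments of lower order cannot be estimated. Next, we show that no other use of the data does better.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $m\ge2$, $\epsilon>0$, and $\mu$ with finite variance and $\mu_1,\dots,\mu_m>0$. There is $C=C(\mu,m,\epsilon)$ such that, for every $\mu'$ with $\nu'_s\ge\epsilon$ for $s\le m$ and $\nu'_s=\nu_s$ for $s>m$,
\[
\TV(\PP_\mu,\PP_{\mu'})\le C\Big(\sum_{k=2}^mJ_k\,\{\phi_k(\mu)-\phi_k(\mu')\}^2\Big)^{1/3}+\frac Cn .
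\]
\end{theorem}
The proof is in Appendix~\ref{app:lower}. To apply the theorem, define
\[
\zeta^{(k)}_s=(-1)^{k-s}\binom ks\one\{1\le s\le k\}.
\]
Taking $k$th differences of the polynomials $(s)_j$ gives
\begin{equation}\label{eq:zeta}
\sum_s(s)_j\,\zeta^{(k)}_s=k!\,\one\{j=k\}\quad(j\ge1),\qquad\sum_s\zeta^{(k)}_s=(-1)^{k-1}.
\end{equation}
For $k\ge2$, replacing $\nu$ by $\nu+t\zeta^{(k)}$ therefore changes $\phi_k$ and no other moment, and it changes the number of entities by about $tn$. For example, $\zeta^{(3)}$ trades three pairs for one triple and three singletons. By Theorem~\ref{thm:lower}, this change cannot be detected when $t^2J_k\to0$. Together, the two theorems show that the data reveal $\phi_k$ when $J_k\to\infty$ and say nothing about it when $J_k\to0$.

\subsection{The limits of counting}\label{sec:limits}

We now state our main result. Let
\[
\mathcal R_{n,m}=\inf_{\hat K}\ \max_{\Pi_n}\ \E\Big(\frac{\hat K-K}{n}\Big)^2,
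\]
where the maximum is over the partitions of $[n]$ whose clusters have at most $m$ elements.

\begin{theorem}[Number of entities]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] For each $m\ge2$ there is $C_m$ such that, for every $n$ and every record model,
\[
\frac1{C_m}\max_{2\le k\le m}\frac1{\bar J_k}\ \le\ \mathcal R_{n,m}+\frac1n\ \le\ C_m\max_{2\le k\le m}\frac1{\bar J_k}.
\]
\item[(b)] There are estimators with $\hat K/K\to1$ in $\PP_\mu$-probability for every $\mu\in\cM$ if and only if $J_k\to\infty$ for every $k$. In that case $\mu$ can also be estimated consistently in total variation.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:main}. For comparison, the same quantities control linking. Say that an estimated partition \emph{recovers} a cluster if the cluster is one of its blocks.

\begin{prop}[Linking]\label{prop:link}
Let $\mu\in\cM$.
\begin{enumerate}
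\item[(a)] If $J_2/n\to1$, some estimator recovers all but $o_P(n)$ clusters.
\item[(b)] If $\mu_1,\dots,\mu_s>0$ and $J_s/n\to0$, every estimator recovers $o_P(n)$ clusters of size $s$.
\end{enumerate}
\end{prop}
The proof is in Appendix~\ref{app:link}. Thus counting needs only $J_k\to\infty$, whereas linking needs $J_k$ of order $n$.

As an illustration close to the setting of Johndrow, Lum and Dunson (2018), let the entities be uniform on the $d$-dimensional unit torus and add wrapped Gaussian noise of variance $\sigma^2\le1$. Suppose that the number of resolvable cells $V=\sigma^{-d}$ is at most $n$. Then $p_1=1$ and $p_b\le(CV)^{b-1}$, so $\rho_k\asymp n^k$. Also $\int p_k^2$ is the integral of the $k$th power of a wrapped Gaussian density of variance $2\sigma^2$, which is of order $V^{k-1}$. Hence $J_k\asymp n(V/n)^{k-1}$. With clusters of size at most $m$, consistent counting is possible exactly when $V/n^{(m-2)/(m-1)}\to\infty$, while linking fails as soon as $V=o(n)$.

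\subsection{Posterior inference}\label{sec:posterior}

In this section, we show that the Bayesian procedures of BZS need no modification to reach these limits. Let $K'$ and $a'_k$ be computed from a draw of the partition from its posterior distribution.

\begin{theorem}[ESC posteriors]\label{thm:post}\leavevmode
\begin{enumerate}
\item[(a)] Let the data be generated from the ESC-D model, and use the ESC-D prior. If $J_k\to\infty$ for every $k$, then $(K'-K)/n\to0$ in probability. If $J_k\to0$ for some $k$, then
\[
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ \sup_{\hat K}\ \Pr(|\hat K-K|\le\epsilon n)=0 .
\]
\item[(b)] Let the data be generated from $\PP_{\mu^0}$, where $\mu^0$ has support $[m]$. Use a prior on the distributions on $[m]$ whose density is bounded, and is bounded away from zero near $\mu^0$. Then
\[
\frac{a_k'-a_k}n=O_P\big(\bar J_k^{-1/2}\big)\quad(2\le k\le m),\qquad\frac{K'-K}n=O_P\Big(\max_{2\le k\le m}\bar J_k^{-1/2}\Big).
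\]
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:post}. The second statement in (a) applies in particular to $\hat K=K'$. A single vanishing $J_k$ thus leaves the ESC-D posterior for $K$ spread over a range of order $n$.

\subsection{Prior work on matching and detection}

Existing theory for ER concerns the links. Steorts, Barnes and Neiswanger (2017) bound the probability of misassigning a record. Thresholds for matching two databases were found by Cullina, Mittal and Kiyavash (2018) and Dai, Cullina and Kiyavash (2020). Several databases are treated by Wee et al.\ (2026) and by Wang and Hu (2026), who give the sharp threshold for matching almost all records. Proposition~\ref{prop:link} is an ESC analogue of such results, based on the rule of Fellegi and Sunter (1969), and we include it only for comparison. The estimator of $K$ in Chen, Shrivastava and Steorts (2018) uses the true match status of sampled pairs, which is not available here.

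It is known that detecting a matching can be easier than recovering it (Bai and Hsing, 2005; Elimelech and Huleihel, 2023; Villani and Yang, 2026). In those problems the null hypothesis has no planted structure. Counting requires us to compare two models that both contain a linear number of clusters and that agree up to order $k-1$. Rush et al.\ (2023) and Skeja et al.\ (2026) study comparisons between two planted models for community detection, with lower bounds for low-degree polynomials. Theorem~\ref{thm:lower} applies to all statistics.

Several of our tools are borrowed. Matching the moments of two size distributions is the standard route to lower bounds for the number of distinct elements (Raskhodnikova et al., 2009; Wu and Yang, 2019). Bounding a variance from below by an orthogonal expansion in latent variables is the method of Sohn and Wein (2025), which we carry out with an identity of Last and Penrose (2011). The centering in \eqref{eq:kappahat} is that of Appell polynomials (Avram and Taqqu, 1987), and our moment bounds follow Gin\'e, Lata{\l}a and Zinn (2000). The name \emph{sibling} comes from the sibling probability of Baddeley et al.\ (2022) for pairs of points in spatial cluster processes.

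\section{Sharp Thresholds for Categorical Data}\label{sec:cat}

In this section, each record has $L$ independent and identically distributed fields with values in a finite set $\cZ$, and $L/\log n\to c\in[0,\infty)$. In one field, the entity takes a value $y$ in a finite set with probability $\theta_y>0$, and a record shows $z$ with probability $w_0(z\mid y)>0$. We assume that $w_0(\cdot\mid y)$ is not the same for all $y$. The pair $(\theta,w_0)$ is fixed, and constants may now depend on it. The main example is the spike-and-slab model used by BZS,
\begin{equation}\label{eq:spike}
w_0(z\mid y)=\beta\theta_z+(1-\beta)\one\{z=y\},\qquad0<\beta<1 .
\end{equation}

Let $q_k(z)=\sum_y\theta_y\prod_{i=1}^kw_0(z_i\mid y)$, so that $p_k=q_k^{\otimes L}$, and define $q_\pi$ as we defined $p_\pi$. For a probability vector $\alpha$ on $\cP([k])$, put
\[
\bar\alpha=\sum_\pi\alpha_\pi|\pi|,\qquad\Gamma(\alpha)=\log\sum_{z\in\cZ^k}\frac{q_k(z)^2}{\prod_\pi q_\pi(z)^{\alpha_\pi}} .
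\]
Finally, for $k\ge2$, define
\[
\chi_k(c)=\min_\alpha\{2-\bar\alpha+c\,\Gamma(\alpha)\},\qquad c_k=\max_{\alpha:\ \bar\alpha\ge2}\frac{\bar\alpha-2}{\Gamma(\alpha)},\qquad c^*=\sup_{k\ge2}c_k .
\]

\begin{theorem}[Threshold for counting]\label{thm:cat}
We have $J_k=n^{\chi_k(c)+o(1)}$, and $\chi_k(c)$ is positive for $c>c_k$ and negative for $c<c_k$. Consequently:
\begin{enumerate}
\item[(a)] If $c>c^*$, then $K$ can be estimated consistently for every $\mu\in\cM$, and the ESC-D posterior is consistent in the sense of Theorem~\ref{thm:post}(a).
\item[(b)] If $c<c^*$, then no estimator is consistent for every $\mu\in\cM$, and the second conclusion of Theorem~\ref{thm:post}(a) holds.
\item[(c)] For clusters of size at most $m$, $\mathcal R_{n,m}\to0$ if $c>\max_{k\le m}c_k$, and $\liminf\mathcal R_{n,m}>0$ if $c<\max_{k\le m}c_k$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:cat}. Note that $c_2=0$ and $c_3>0$. The number of duplicate \emph{pairs} is therefore estimable for every $c>0$, but the number of \emph{entities} requires order $\log n$ fields once triples can occur. In practice $\theta$ and $\beta$ are unknown, and the next result shows that the threshold does not move.

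\begin{theorem}[Unknown field distribution]\label{thm:adapt}
There are estimators $\tilde a_k$, which do not depend on $(\theta,w_0)$ or $\mu$, such that $\tilde a_k/n\to\phi_k(\mu)$ in probability whenever $\mu\in\cM$, $\phi_k(\mu)>0$ and $c>\max_{j\le k}c_j$. Hence a single estimator of $K$ is consistent for every $(\theta,w_0)$ with $c>c^*$ and every $\mu\in\cM$ with unbounded support.
\end{theorem}
The proof is in Appendix~\ref{app:adapt}. We end by comparing counting with linking. Let $I_k=\KL(q_k\,\|\,q_1^{\otimes k})$, so that $I_2$ is the mutual information between two records of an entity in one field.

\begin{theorem}[Counting versus linking]\label{thm:gap}\leavevmode
\begin{enumerate}
\item[(a)] Let $\mu\in\cM$. If $c>1/I_2$, all but $o_P(n)$ clusters can be recovered. If $s\ge2$, $\mu_1,\dots,\mu_s>0$ and $c<(s-1)/I_s$, every estimator recovers $o_P(n)$ clusters of size $s$.
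\item[(b)] We have $c_k\le(k-2)/I_k$ and $0<c^*\le2/I_3<1/I_2$.
\item[(c)] In model \eqref{eq:spike} with $\theta$ fixed, as $\beta\to1$,
\[
c^*I_2\to\frac16,\qquad c^*\sim\frac1{3(|\cZ|-1)(1-\beta)^4}.
\]
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:gap}. By (a), linking takes $(\log n)/I_2$ fields when singletons and pairs both occur, which confirms the logarithmic growth that BZS discuss. By (b), counting always takes strictly fewer. If clusters have at most three records, as in the Polish survey analyzed by BZS, then throughout the range $1/I_3<c<2/I_3$ the entities can be counted although only a vanishing fraction of the pairs and triples can be recovered.

\section{Discussion}\label{sec:discussion}

We have shown that one sequence of quantities, $J_2,J_3,\dots$, determines what noisy records reveal about the sizes and the number of their clusters. The recommendation of Johndrow, Lum and Dunson (2018) is justified over a wide range, but it has a limit. With a fixed number of fields on a fixed alphabet, more records never yield a consistent count. Since $J_k$ depends only on $n$ and the record model, it can be evaluated before any data are linked.

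Several questions remain. We do not treat the critical value $c=c^*$ or cluster sizes with heavy tails. Our consistency result for the ESC-D posterior holds on average over the prior, and it would be useful to have it at every $\mu\in\cM$. We count the entities that appear in the data, whereas capture--recapture methods also estimate those that appear on no list. Finally, we do not know whether the Markov chain samplers used in practice mix quickly in the range where counting is possible and linking is not.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Avram, F. and Taqqu, M. S. (1987). Noncentral limit theorems and Appell polynomials. \emph{Ann. Probab.} 15.

Baddeley, A., Davies, T. M., Hazelton, M. L., Rakshit, S. and Turner, R. (2022). Fundamental problems in fitting spatial cluster process models. \emph{Spatial Statistics} 52.

Bai, Z. and Hsing, T. (2005). The broken sample problem. \emph{Probab. Theory Related Fields} 131.

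Betancourt, B., Zanella, G. and Steorts, R. C. (2022). Random partition models for microclustering tasks. \emph{J. Amer. Statist. Assoc.} 117. Numbering follows arXiv:2004.02008.

Chen, B., Shrivastava, A. and Steorts, R. C. (2018). Unique entity estimation with application to the Syrian conflict. \emph{Ann. Appl. Stat.} 12.

Cullina, D., Mittal, P. and Kiyavash, N. (2018). Fundamental limits of database alignment. \emph{IEEE ISIT}.

Dai, O. E., Cullina, D. and Kiyavash, N. (2020). Achievability of nearly-exact alignment for correlated Gaussian databases. \emph{IEEE ISIT}.

de la Pe\~na, V. H. and Gin\'e, E. (1999). \emph{Decoupling: From Dependence to Independence}. Springer.

Elimelech, D. and Huleihel, W. (2023). Phase transitions in the detection of correlated databases. \emph{ICML}.

Fellegi, I. P. and Sunter, A. B. (1969). A theory for record linkage. \emph{J. Amer. Statist. Assoc.} 64.

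Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28.

Gin\'e, E., Lata{\l}a, R. and Zinn, J. (2000). Exponential and moment inequalities for U-statistics. \emph{High Dimensional Probability II}.

Johndrow, J. E., Lum, K. and Dunson, D. B. (2018). Theoretical limits of microclustering for record linkage. \emph{Biometrika} 105.

Last, G. and Penrose, M. D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150.

Raskhodnikova, S., Ron, D., Shpilka, A. and Smith, A. (2009). Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM J. Comput.} 39.

Rosenthal, H. P. (1970). On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables. \emph{Israel J. Math.} 8.

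Rush, C., Skerman, F., Wein, A. S. and Yang, D. (2023). Is it easier to count communities than find them? \emph{ITCS}.

Skeja, A., Guti\'errez Espinoza, D., Skerman, F. and Wein, A. S. (2026). Sharp low-degree thresholds for planted-vs-planted testing. arXiv:2606.05266.

Sohn, Y. and Wein, A. S. (2025). Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}.

Steorts, R. C., Barnes, M. and Neiswanger, W. (2017). Performance bounds for graphical record linkage. \emph{AISTATS}.

Villani, L. and Yang, D. (2026). Planted matchings in random hypergraphs. arXiv:2612.05323.

Wang, R. and Hu, J. (2026). Shared information governs multi-view planted matching. arXiv:2611.32892.

Wee, T. L. H., Yang, K. Y., Fan, Z. and Mao, C. (2026). Geometric planted matchings in high dimensions: the power of multiple views. arXiv:2607.09026.

Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47.
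\par}

\appendix

\section{Proofs for Section~\ref{sec:main}}

Inequalities between functions are understood almost everywhere. For functions on $\cX^A$ we use the dual norms
\[
\|u\|^2=\int u^2\rho_A,\qquad\|f\|_*^2=\int\frac{f^2}{\rho_A}.
\]
Thus $\|g_k\|^2=\|np_k\|_*^2=J_k\le n$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

The proof has two ingredients. The first controls the effect of integrating out some of the arguments of a kernel.

\begin{lemma}\label{lem:contract}
Let $A$ and $D$ be disjoint, $u$ a function on $\cX^{A\cup D}$, and $f$ a function on $\cX^D$.
\begin{enumerate}
\item[(a)] $\|u[f]\|\le\|u\|\,\|f\|_*$. If $f=\prod_{B\in\tau}f_B(x_B)$ with $\tau\in\cP(D)$, then $\|f\|_*\le\prod_B\|f_B\|_*$.
\item[(b)] If $A\ne\emptyset$, $0\le u\le g_{A\cup D}$ and $0\le f\le\rho_D$, then $0\le u[f]\le g_A\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A partition of $A$ and a partition of $D$ together form a partition of $A\cup D$, so $\rho_A\rho_D\le\rho_{A\cup D}$. By Cauchy--Schwarz, $u[f]^2\le\|f\|_*^2\int u^2\rho_D\,dx_D$. Multiplying by $\rho_A$ and integrating gives the first claim of (a). The second follows from $\rho_D\ge\prod_B\rho_B$. For (b), we have $uf\le np_{|A\cup D|}/\rho_A$, and integrating $p_{|A\cup D|}$ over $x_D$ gives $p_{|A|}$.
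\end{proof}

Fix the partition, put $\kappa_j=a_jp_j$, and define
\[
W_A(u)=\sum_{D\subseteq A}\ \sum_{\tau\in\cP(D)}(-1)^{|\tau|}\,U_{A\setminus D}\big(u[\kappa_\tau]\big).
\]
Write $-f_j=-\kappa_j+(\kappa_j-f_j)$ in each block of \eqref{eq:kappahat} and expand the products. This gives
\begin{equation}\label{eq:expand}
\hat\kappa_k^f(u)-u[\kappa_k]=\sum_{D\subseteq[k]}\ \sum_{\tau\in\cP(D),\ \tau\ne\{[k]\}}W_{[k]\setminus D}\big(u[(\kappa-f)_\tau]\big).
\end{equation}
The identity is algebraic, so $f$ may depend on the data. The second ingredient bounds $W_A$.

\begin{lemma}\label{lem:wick}
Let $|A|\le k$, $r\ge2$ and $\sum_js_j^{kr}\le\Lambda n$. There is $C=C(k,r,\Lambda)$ such that, for bounded deterministic $u$:
\begin{enumerate}
\item[(a)] $\|W_A(u)\|_2\le C\|u\|$;
\item[(b)] $\|W_A(u)\|_r\le C(1+\|u\|)$, provided that $A=\emptyset$ or $0\le u\le g_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
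The case $A=\emptyset$ is trivial, so let $A\neq\emptyset$.

\emph{Step 1: decomposition.} For a cluster $j$ and a block $B$, let $\xi_j^B$ be the measure on $\cX^B$ with a unit mass at each tuple of distinct records of cluster $j$. Its mean has density $(s_j)_{|B|}p_{|B|}$. Let $\bar\xi^B_j$ be $\xi_j^B$ minus its mean. Grouping tuples by the clusters that they meet,
\[
U_A(u)=\sum_{\pi\in\cP(A)}\ \sum_{\bj}\int u\ d\bigotimes_{B\in\pi}\xi^B_{j_B},
\]
where $\bj=(j_B)_{B\in\pi}$ runs over tuples of distinct clusters. Split each $\xi^B_j$ into its mean and its centered part, and substitute into $W_A$. We obtain
\begin{equation}\label{eq:hoeff}
W_A(u)=\sum_{D\subseteq A}\ \sum_{\sigma\in\cP(D)}\ \sum_{\pi\in\cP(A\setminus D)}\ \sum_{\bj}\gamma_\sigma(\bj)\int u[p_\sigma]\ d\bigotimes_{B\in\pi}\bar\xi^B_{j_B},
\end{equation}
where
\[
\gamma_\sigma(\bj)=\sum_{\sigma'\subseteq\sigma}\ \prod_{B\in\sigma\setminus\sigma'}(-a_{|B|})\sum_{(i_B)_{B\in\sigma'}}\ \prod_{B\in\sigma'}(s_{i_B})_{|B|}
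\]
and the $i_B$ are distinct clusters outside $\bj$. M\"obius inversion on the lattice of partitions removes the requirement that the $i_B$ be distinct. It gives $\gamma_\sigma(\bj)=\sum_{\omega\in\cP(\sigma)}\prod_{H\in\omega}b_H$, where
\begin{align*}
b_{\{B\}}&=\sum_{i\notin\bj}(s_i)_{|B|}-a_{|B|}=-\sum_{i\in\bj}(s_i)_{|B|},\\
b_H&=(-1)^{|H|-1}(|H|-1)!\sum_{i\notin\bj}\prod_{B\in H}(s_i)_{|B|}\qquad(|H|\ge2).
\end{align*}
Since $\sum_is_i^{2k}\le\Lambda n$, we have $|b_{\{B\}}|\le C\sqrt n$ and $|b_H|\le Cn$. Hence $|\gamma_\sigma(\bj)|\le Cn^{|\sigma|/2}$.

Fix $D,\sigma,\pi$ and put $v=n^{|\sigma|/2}u[p_\sigma]$. By Lemma~\ref{lem:contract}(a) and $\|\sqrt n\,p_j\|_*\le1$, we have $\|v\|\le\|u\|$. If $D=A$, the corresponding term of \eqref{eq:hoeff} is a constant of size at most $C\|u\|$. Otherwise it has the form
\[
T=\sum_\bj b(\bj)\int v\ d\bigotimes_{B\in\pi}\bar\xi^B_{j_B},\qquad|b(\bj)|\le C,
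\]
with deterministic $b(\bj)$. In case (b), Lemma~\ref{lem:contract}(b) also gives $0\le v\le g_{A\setminus D}$.

\emph{Step 2: decoupling.} Color the clusters independently and uniformly with the blocks of $\pi$. Then $T$ is $|\pi|^{|\pi|}$ times the average over colorings of the same sum restricted to those $\bj$ in which $j_B$ has color $B$ for all $B$. By Minkowski's inequality it suffices to bound this restricted sum for a fixed coloring, and we keep the name $T$ for it. The color classes are independent. Symmetrize in each class and apply Khintchine's inequality for Rademacher chaos (de la Pe\~na and Gin\'e, 1999, chapter 3) to get
\[
\|T\|_r\le C\Big\|\Big(\sum_\bj F_\bj^2\Big)^{1/2}\Big\|_r,\qquad F_\bj=\int v\ d\bigotimes_{B\in\pi}\xi^B_{j_B}.
\]
The product measure has mass at most $s(\bj)=\prod_Bs_{j_B}^k$. By Cauchy--Schwarz,
\[
F_\bj^2\le Z_\bj:=s(\bj)\int v^2\,d\bigotimes_{B\in\pi}\xi^B_{j_B}.
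\]
Moreover $\sum_\bj\E Z_\bj\le(\Lambda n)^{|\pi|}\int v^2p_\pi\le C\|v\|^2$. This proves (a).

\emph{Step 3: higher moments.} For independent $Z_i\ge0$ and $t\ge1$, Rosenthal (1970) showed that
\[
\E\Big(\sum_iZ_i\Big)^t\le C_t\Big\{\Big(\sum_i\E Z_i\Big)^t+\sum_i\E Z_i^t\Big\}.
\]
Apply this with $t=r/2$ to one color class at a time:
\[
\E\Big(\sum_\bj Z_\bj\Big)^{r/2}\le C\sum_{\pi'\subseteq\pi}\ \sum_{\bj'}\E\,Y_{\bj'}^{r/2},\qquad Y_{\bj'}=\sum_{\bj''}\E''Z_\bj .
\]
Here $\bj'$ and $\bj''$ are the parts of $\bj$ indexed by $\pi'$ and by $\pi''=\pi\setminus\pi'$, and $\E''$ integrates over the clusters in $\bj''$. The term $\pi'=\emptyset$ is at most $C\|v\|^r$. If $\pi'\ne\emptyset$, then
\[
Y_{\bj'}\le C\,s(\bj')\int v^2\big[n^{|\pi''|}p_{\pi''}\big]\ d\bigotimes_{B\in\pi'}\xi^B_{j_B}.
\]
Since $v^2\le v\le g_{A\setminus D}$, the integrand is at most $1$ by Lemma~\ref{lem:contract}(b). So $Y_{\bj'}\le Cs(\bj')^2$, while $\E Y_{\bj'}\le Cs(\bj')^2n^{|\pi''|}\int v^2p_\pi$. Therefore
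\[
\sum_{\bj'}\E Y_{\bj'}^{r/2}\le C\sum_{\bj'}s(\bj')^r\,n^{|\pi''|}\int v^2p_\pi\le Cn^{|\pi|}\int v^2p_\pi\le C\|v\|^2 .
\]
Thus $\|T\|_r^r\le C(\|v\|^r+\|v\|^2)$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\delta_j=(a_j-\hat a_j)/n$. We use induction on $k$, for all $r$ at once. We have $\delta_1=0$. If $J_k<1$, then $|\delta_k|\le\Lambda$ as soon as $Q\ge k$. Suppose that $J_k\ge1$. Since $g_k[\kappa_k]=a_kJ_k/n$, equation \eqref{eq:expand} gives
\[
-J_k\delta_k=\sum_{D\subseteq[k]}\ \sum_{\tau\in\cP(D),\ \tau\ne\{[k]\}}\Big(\prod_{B\in\tau}\delta_{|B|}\Big)W_{[k]\setminus D}\big(g_k[n^{|\tau|}p_\tau]\big).
\]
By Lemma~\ref{lem:contract}, the kernel $g_k[n^{|\tau|}p_\tau]$ has norm at most $J_k^{1/2}\prod_BJ_{|B|}^{1/2}$ and satisfies the hypothesis of Lemma~\ref{lem:wick}(b). Apply H\"older's inequality, using the norm $\|\cdot\|_{(k+1)r}$ for each factor. For $Q$ large enough, the induction hypothesis and Lemma~\ref{lem:wick}(b) bound the $\|\cdot\|_r$ norm of each term by
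\[
C\prod_B\bar J_{|B|}^{-1/2}\Big(1+J_k^{1/2}\prod_BJ_{|B|}^{1/2}\Big)\le CJ_k^{1/2}.
\]
Hence $\|\delta_k\|_r\le CJ_k^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We first work with a Poisson model. For $\lambda=(\lambda_s)$, generate independent Poisson$(\lambda_s)$ numbers of clusters of each size $s$. Let $\xi$ be the multiset of all their records, and let $\mathbb Q_\lambda$ be its law.

\begin{lemma}\label{lem:poisson}
Let $\lambda$ and $\lambda'=\lambda+n\sum_{k=2}^mt_k\zeta^{(k)}$ be supported on $[m]$, with $\lambda_s,\lambda'_s\ge\epsilon n$ for $s\le m$. For every bounded measurable $F$,
\[
|\E_\lambda F(\xi)-\E_{\lambda'}F(\xi)|\le C(m,\epsilon)\,\sup|F|\,\sum_{k=2}^m|t_k|\sqrt{J_k}.
\]
\end{lemma}
\begin{proof}
Let $T_xF(\xi)=F(\xi+\delta_x)$, and let $\Delta_{x_A}=\prod_{i\in A}T_{x_i}-1$ be the effect of adding the cluster $x_A$. These operators commute, and for $B\ne\emptyset$,
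\begin{equation}\label{eq:ops}
\prod_{i\in B}(T_{x_i}-1)=\sum_{\emptyset\ne A\subseteq B}(-1)^{|B\setminus A|}\Delta_{x_A}.
\end{equation}
Differentiating the Poisson probabilities gives $\partial\E_\lambda F/\partial\lambda_s=\int\E_\lambda[\Delta_{x_{[s]}}F]\,p_s$. Put
\[
\psi(x_1,\dots,x_k)=\E_\lambda\prod_{i=1}^k(T_{x_i}-1)F .
\]
Every $s$-dimensional marginal of $p_k$ is $p_s$. By \eqref{eq:ops} with $B=[k]$, the derivative of $\E_\lambda F$ in the direction $n\zeta^{(k)}$ is therefore
\begin{equation}\label{eq:deriv}
n\int\psi\,p_k,\qquad\text{and}\qquad\Big|n\int\psi\,p_k\Big|\le\|\psi\|\sqrt{J_k}.
\end{equation}

It remains to bound $\|\psi\|$. Theorem 1.1 of Last and Penrose (2011) states that a square-integrable function $F$ of a Poisson process with $\sigma$-finite intensity $\eta$ satisfies
\[
\Var F=\sum_{\ell\ge1}\frac1{\ell!}\int\big(\E\,\Delta_{z_1}\cdots\Delta_{z_\ell}F\big)^2\,\eta(dz_1)\cdots\eta(dz_\ell),
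\]
where $\Delta_z$ is the increment caused by adding the point $z$. We apply it to the process of clusters, whose intensity is $\lambda_sp_s$ on $\cX^s$. Let $\pi=\{B_1,\dots,B_\ell\}\in\cP([k])$ and $\emptyset\ne A_i\subseteq B_i$. Keep only the part of the $\ell$th term in which $z_i$ has size $|A_i|$ for each $i$. This gives
\[
(\epsilon n)^\ell\int\big(\E_\lambda\Delta_{x_{A_1}}\cdots\Delta_{x_{A_\ell}}F\big)^2p_\pi\le\ell!\,\Var_\lambda F .
\]
By \eqref{eq:ops} applied to each block, $\psi$ is a signed sum of at most $2^k$ such expectations. Hence $n^{|\pi|}\int\psi^2p_\pi\le C\Var_\lambda F$. Summing over $\pi$ yields $\|\psi\|^2\le C\Var_\lambda F\le C\sup F^2$. The same bound holds at every point of the segment from $\lambda$ to $\lambda'$, so we may integrate \eqref{eq:deriv} along it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Decrease $\epsilon$ so that also $\nu_s\ge\epsilon$ for $s\le m$. Let $d^2=\sum_{k=2}^mJ_k\{\phi_k(\mu)-\phi_k(\mu')\}^2$. We may assume that $d\le1$ and $n\ge4$. A sequence supported on $[m]$ is determined by its first $m$ factorial moments, so \eqref{eq:zeta} gives
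\[
\nu'-\nu=\sum_{k=2}^m\frac{\phi_k(\mu')-\phi_k(\mu)}{k!}\,\zeta^{(k)}.
\]

The records are in uniformly random order, so it suffices to consider events $H$ consisting of multisets of exactly $n$ records. For each $\ell\geq0$ we have $\int_0^\infty\Pr\{\mathrm{Poisson}(t|\nu|)=\ell\}\,dt=1/|\nu|$. Therefore
\begin{equation}\label{eq:mix}
Z_\nu(H):=\int_0^\infty\mathbb Q_{t\nu}(H)\,dt=\frac{e_n(\mu)}{|\nu|}\,\PP_\mu(H).
\end{equation}
Let $1\le R\le\sqrt n/2$ and $\mathcal I=[n-R\sqrt n,\,n+R\sqrt n]$.

\emph{Outside $\mathcal I$.} Let clusters of size $s$ arrive at rate $\nu_s$, and let $N(t)$ be the number of records at time $t$. It has mean $t$ and variance at most $Ct$. The integral \eqref{eq:mix} over $t\notin\mathcal I$ is at most the expected time outside $\mathcal I$ that $N$ spends at level $n$. Holding times are exponential with mean $1/|\nu|\le1/\epsilon$. By the Markov property and Chebyshev's inequality, this expected time is at most
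\[
\epsilon^{-1}\big[\Pr\{N(n-R\sqrt n)\ge n\}+\Pr\{N(n+R\sqrt n)\le n\}\big]\le CR^{-2}.
\]
The same bound holds for $\nu'$.

\emph{Inside $\mathcal I$.} Write $\xi=\xi^0+\xi^1$ with independent parts, where $\xi^1$ consists of the clusters of size greater than $m$ and a Poisson$(t\epsilon/2)$ number of singletons. The law of $\xi^1$ is the same under $t\nu$ and $t\nu'$. The remaining intensities are at least $\epsilon n/4$ for $s\le m$. Let $F(\xi^0)=\Pr(\xi^0+\xi^1\in H\mid\xi^0)$. The event $H$ fixes the total number of records, so
\[
0\le F\le\max_\ell\Pr\{\mathrm{Poisson}(t\epsilon/2)=\ell\}\le Cn^{-1/2}.
\]
Lemma~\ref{lem:poisson} gives $|\mathbb Q_{t\nu}(H)-\mathbb Q_{t\nu'}(H)|\le Cn^{-1/2}d$.

Altogether $\sup_H|Z_\nu(H)-Z_{\nu'}(H)|\le C(Rd+R^{-2})$. Choose $R=\min(d^{-1/3},\sqrt n/2)$, which makes this at most $C(d^{2/3}+1/n)$. The total mass of $Z_\nu$ is at least $\inf_ne_n(\mu)>0$, so normalizing the two measures changes the bound only by a constant factor.
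\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}[Proof of part (a)]
For the upper bound, use $\hat K=\sum_{k\le m}(-1)^{k-1}\hat a_k/k!$, equation \eqref{eq:K}, Theorem~\ref{thm:upper} and $\bar J_k\le n$.

For the lower bound, fix $2\le k\le m$. Let $\lambda_s=n/(4m^2)$ for $s\le m$, and let $\lambda'=\lambda+tn\zeta^{(k)}$ with $t=t_0\bar J_k^{-1/2}$. If $t_0=t_0(m)$ is small, then $\lambda'_s\ge\lambda_s/2$, and Lemma~\ref{lem:poisson} gives $\TV(\mathbb Q_\lambda,\mathbb Q_{\lambda'})\le1/2$. Under both laws, the number $N$ of records has mean at most $n/4$ and variance at most $Cn$.

Let $\hat K$ be an estimator with values in $[0,n]$ and maximal risk $\mathcal R$. If $N\le n$, add $n-N$ independent singletons to $\xi$, shuffle the records, and let $\tilde K$ be the value of $\hat K$ on the result. Otherwise let $\tilde K=0$. When $N\le n$, the padded data have $K^\circ=n-\sum_s(s-1)M_s$ clusters, where $M_s$ is the Poisson number of clusters of size $s$. Since $\Var K^\circ\le Cn$ and $\Pr(N>n)\le C/n$,
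\[
\E(\tilde K-\E K^\circ)^2\le2n^2\mathcal R+Cn
\]
under both laws. By \eqref{eq:zeta}, the two values of $\E K^\circ$ differ by $tn$. Le Cam's two-point inequality shows that the left side is at least $(tn)^2/16$ under one of the laws. Hence $\mathcal R+1/n\ge1/(C_m\bar J_k)$.
\end{proof}

\begin{proof}[Proof of part (b)]
Suppose that every $J_k$ diverges, and let $\mu\in\cM$. By \eqref{eq:lln} and Theorem~\ref{thm:upper}, applied conditionally on the partition, $\hat a_k/n\to\phi_k(\mu)$ in probability for each $k$. Among finitely supported distributions with rational weights and positive mass at $1$, choose $\hat\mu$ to minimize
\[
\sum_k2^{-k}\min\{1,|\hat a_k/n-\phi_k(\hat\mu)|\}
\]
to within $1/n$. Such distributions approximate any finite set of moments of $\mu$. Hence $\phi_k(\hat\mu)\to\phi_k(\mu)$ in probability for each $k$.

The moments of the probability distribution $(s\nu_s)_s$ are linear combinations of the $\phi_k(\mu)$. They determine it, because it has an exponential tail. Applying the method of moments along almost surely convergent subsequences, we get $\sum_ss|\hat\nu_s-\nu_s|\to0$ in probability. So $\hat\mu\to\mu$ in total variation, and $\hat K=n|\hat\nu|$ is consistent.

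Conversely, suppose that $J_k$ is bounded along a subsequence. Let $\mu$ be geometric, and let $\nu'=\nu+t\zeta^{(k)}$ for a small fixed $t>0$. Then $\mu'\in\cM$, and Theorem~\ref{thm:lower} gives $\TV(\PP_\mu,\PP_{\mu'})\le1/2$ for large $n$ in the subsequence. The limits $|\nu|$ and $|\nu'|$ of $K/n$ differ, so no estimator is consistent under both.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}\label{app:link}

\begin{proof}
(a) Link two records when $g_2>1/2$, and output the connected components. Given the partition, the expected number of missed links is at most $a_2\int(1-g_2)p_2=a_2(1-J_2/n)$. The expected number of false links is at most
\[
n^2\int g_2\,p_1^{\otimes2}=n\int(1-g_2)p_2=n-J_2 .
\]
Each error affects at most two clusters, and $a_2=O_P(n)$.

(b) Let $\mathcal K=\{K\ge n|\nu|/2\}$, which has probability tending to one. For $A\subseteq[n]$ with $|A|=s$, put $r_A=\PP_\mu(A\in\Pi_n,\ \mathcal K\mid x)$. Splitting the cluster $A$ according to $\pi\in\cP(A)$ is an injective map on partitions. On $\mathcal K$ it multiplies \eqref{eq:eppf} by at least $n^{|\pi|-1}/C$, and it replaces the factor $p_s(x_A)$ of the likelihood by $p_\pi(x_A)$. Hence $r_A\,n^{|\pi|}p_\pi\le Cnp_s$. Summing over $\pi$ gives $r_A\le Cg_s(x_A)$. Therefore
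\[
\E\sum_Ar_A^2=\E\sum_Ar_A\one\{A\in\Pi_n,\ \mathcal K\}\le Cn\int g_sp_s=CJ_s .
\]
An estimated partition has at most $n$ blocks. By Cauchy--Schwarz, the expected number of clusters of size $s$ that it recovers on $\mathcal K$ is at most $(CnJ_s)^{1/2}=o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:post}}\label{app:post}

\begin{proof}[Proof of part (a)]
Let $P$ be the ESC-D prior. The integral $\int e_n\,dP$ is positive and converges to $\int|\nu|\,dP>0$. So the law of $\mu$ in the model is at most $CP$, uniformly in $n$.

If every $J_k$ diverges, Theorem~\ref{thm:main}(b) and dominated convergence give an estimator with $(\hat K-K)/n\to0$ in probability. The pairs $(x,K')$ and $(x,K)$ have the same law, so $(\hat K-K')/n\to0$ as well.

Now let $J_k\to0$. Under $P$, condition on the base distribution and on the normalized tail $(\mu_s/\sum_{\ell>k}\mu_\ell)_{s>k}$. Then $(\mu_1,\dots,\mu_k)$ has a Dirichlet density. The vector $(\nu_1,\dots,\nu_k)$ is its image under a diffeomorphism, so it also has a density. Moving this vector in the direction $\zeta^{(k)}$ preserves $\sum_{s\le k}s\nu_s$, and hence preserves $\nu_s$ for $s>k$. Condition further on the line $\ell=\{\nu+t\zeta^{(k)}:t\in\mathbb R\}$, and call the conditional law $P_\ell$. For almost every $\ell$, the variable $|\nu|$ has no atoms under $P_\ell$, by \eqref{eq:zeta}.

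Fix such a line and a fully supported $\mu^\circ$ on it. By Theorem~\ref{thm:lower}, $\TV(\PP_\mu,\PP_{\mu^\circ})\to0$ for $P_\ell$-almost every $\mu$. Also $K/n\to|\nu|$ under $\PP_\mu$. For any sequence of estimators, it follows that
\[
\limsup_n\int\PP_\mu(|\hat K-K|\le\epsilon n)\,P_\ell(d\mu)\le\sup_zP_\ell\big(\big||\nu|-z\big|\le2\epsilon\big).
\]
The right side tends to zero with $\epsilon$. Integrate over the conditioning variables, using Fatou's lemma and dominated convergence. The bound does not depend on the estimators, which proves the claim.
\end{proof}

\begin{proof}[Proof of part (b)]
We use a testing argument in the manner of Ghosal, Ghosh and van der Vaart (2000). Regard $\phi(\mu)$, $\mathbf a=(a_k/n)$ and $\hat{\mathbf a}=(\hat a_k/n)$ as vectors indexed by $2\le k\le m$. Put
\[
|z|_J=\max_k\bar J_k^{1/2}|z_k|,\qquad d(\mu)=|\phi(\mu)-\phi(\mu^0)|_J,\qquad V=\prod_{k=2}^m\bar J_k^{-1/2}.
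\]
The map $\mu\mapsto\phi(\mu)$ is a diffeomorphism of the closed simplex onto a polytope. So the prior $P$ satisfies $P(d\le t)\le Ct^{m-1}V$ for all $t$, and $P(d\le\delta)\ge\delta^{m-1}V/C$ for small $\delta$.

On $E_n$ we have $a_k-n\phi_k(\mu)=\sum_{j\le K}\{(S_j)_k-\phi_k(\mu)S_j\}$ with $K\le n$. Before conditioning on $E_n$, the summands are independent, centered and bounded. The maximum of their first $n$ partial sums therefore has $\|\cdot\|_m$ norm at most $C\sqrt n$. Together with $\bar J_k\le n$ and Theorem~\ref{thm:upper}, this gives, uniformly in $\mu$,
\begin{equation}\label{eq:mom}
e_n(\mu)\,\E_\mu\big(|\mathbf a-\phi(\mu)|_J^m+|\hat{\mathbf a}-\mathbf a|_J^m\big)\le C .
\end{equation}

Let $\mathbb M=P(d\mu)\,e_n(\mu)\,\PP_\mu$ be the unnormalized joint law of $\mu$, the partition and the records. Define
\[
\mathcal G=\{|\hat{\mathbf a}-\phi(\mu^0)|_J\le R\},\qquad\mathcal F=\{|\mathbf a-\phi(\mu^0)|_J>2R\}.
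\]
On $\mathcal G\cap\mathcal F$ we have $|\hat{\mathbf a}-\mathbf a|_J>R$. If $d(\mu)>2R$, we also have $|\hat{\mathbf a}-\phi(\mu)|_J\ge d(\mu)/2$. By \eqref{eq:mom} and Markov's inequality,
\[
\mathbb M(\mathcal G\cap\mathcal F)\le C\int\max\{R,d(\mu)\}^{-m}P(d\mu)\le CV/R .
\]

The partial sums always visit $(n-m,n]$, so $e_n(\mu)\ge\mu_1^m$. Hence $\mathbb M(d\le\delta)\ge\delta^{m-1}V/C$ for small $\delta$. By Theorem~\ref{thm:lower}, the law of the records under $\mathbb M(\cdot\mid d\le\delta)$ is within total variation distance $C(\delta^{2/3}+1/n)$ of their law under $\PP_{\mu^0}$. Under $\mathbb M(\cdot\mid d\le\delta)$, the expectation of $\one_{\mathcal G}\Pr(\mathcal F\mid x)$ is at most $\mathbb M(\mathcal G\cap\mathcal F)/\mathbb M(d\le\delta)$. Finally, $\PP_{\mu^0}(\mathcal G^c)\le CR^{-m}$ by \eqref{eq:mom}. Altogether,
\[
\E_{\mu^0}\Pr(\mathcal F\mid x)\le C\big(R^{-m}+\delta^{2/3}+n^{-1}+\delta^{1-m}R^{-1}\big).
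\]
Choosing $\delta$ small and then $R$ large shows that the posterior draw satisfies $|\mathbf a'-\phi(\mu^0)|_J=O_P(1)$. The true partition satisfies the same bound by \eqref{eq:mom}. The statement about $K$ follows from \eqref{eq:K}.
\end{proof}

\section{Proofs for Section~\ref{sec:cat}}

A $k$-tuple of records is an array with $L$ columns in $\cZ^k$. Its \emph{type} $T$ is the empirical distribution of these columns. We also write $T$ for the set of tuples of that type, $|T|$ for its size, and $f(T)=\sum_{x\in T}f(x)$. There are at most $(L+1)^{|\cZ|^k}$ types, and $\log|T|=LH(T)+O(\log(L+1))$, where $H$ is entropy. The functions $p_\pi$ and $\rho_k$ are constant on each type.

\subsection{Proof of Theorem~\ref{thm:cat}}\label{app:cat}

\begin{proof}
The function $\rho_k$ is within a constant factor of $\max_\pi n^{|\pi|}p_\pi$. So the contribution of the type $T$ to $J_k$ is, uniformly in $T$,
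\begin{equation}\label{eq:type}
\frac{\{np_k(T)\}^2}{\rho_k(T)}=n^{\Phi(T)+o(1)},\qquad\Phi(T)=\min_\pi\Big\{2-|\pi|+cH(T)+c\sum_zT(z)\log\frac{q_k(z)^2}{q_\pi(z)}\Big\}.
\end{equation}
There are $n^{o(1)}$ types, and $\Phi$ is continuous on the simplex. The types become dense if $c>0$, and $\Phi$ is constant if $c=0$. Hence $J_k=n^{\max\Phi+o(1)}$.

Replace the minimum over $\pi$ by a minimum over mixtures $\alpha$. The resulting expression is concave in $T$ and linear in $\alpha$, so the maximum and the minimum can be exchanged. Since $\max_T\{H(T)+\sum_zT(z)\log f(z)\}=\log\sum_zf(z)$, we get $\max\Phi=\chi_k(c)$.

By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Gamma(\alpha)\ge\sum_\pi\alpha_\pi\KL(q_k\,\|\,q_\pi)\ge0 .
\end{equation}
Two records of one entity are dependent, because $q_2(z,z)-q_1(z)^2$ is the variance of $w_0(z\mid y)$ under $\theta$. So $\Gamma(\alpha)>0$ whenever $\bar\alpha>1$, and $c_k$ is well defined and nonnegative. If $c<c_k$, the maximizer in the definition of $c_k$ shows that $\chi_k(c)<0$. If $c>c_k$, then $2-\bar\alpha+c\Gamma(\alpha)>0$ for every $\alpha$, so $\chi_k(c)>0$ by compactness. Parts (a)--(c) now follow from Theorems~\ref{thm:main} and~\ref{thm:post}.
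\end{proof}

\subsection{Proof of Theorem~\ref{thm:adapt}}\label{app:adapt}

\begin{proof}
Let $k\ge2$, so that $c>0$. By \eqref{eq:lln}, we may condition on a partition with $\sum_is_i^{2k}\le\Lambda n$ and $a_j\ge n/\Lambda$ for $j\le k$.

\emph{Step 1: estimating $\kappa_j$ on each type.} Define $f_1,f_2,\dots$ recursively, where $f_j$ is constant on each type and $f_j(T)=\hat\kappa_j^f(\one_T)$. This uses only the data. Put
\[
\epsilon_j(T)=\frac{f_j(T)-\kappa_j(T)}{\rho_j(T)^{1/2}},\qquad b_T=\frac{\rho_j(T)^{1/2}}{|T|}\,\one_T .
\]
Then $f_j-\kappa_j=\sum_T\epsilon_j(T)b_T$, with $\|b_T\|_*=1$ and $\|\one_T\|^2=\rho_j(T)$. Substitute this expansion, for the orders below $j$, into \eqref{eq:expand} with $u=\one_T$. It expresses $\epsilon_j(T)$ as a sum of at most $(\log n)^C$ terms. Each term is a product of errors $\epsilon_i(T')$ with $i<j$ and of a random variable whose second moment is at most $C$, by Lemmas~\ref{lem:contract}(a) and~\ref{lem:wick}(a). Chebyshev's inequality, a union bound and induction on $j$ show that, with probability tending to one,
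\begin{equation}\label{eq:types}
|f_j(T)-\kappa_j(T)|\le(\log n)^C\rho_j(T)^{1/2}\qquad\text{for all }j\le k\text{ and all }T .
\end{equation}
We work on this event, with $n$ large.

\emph{Step 2: the estimator.} Let $\omega_n=\exp(\sqrt{\log n})$. Recursively, let $(\tilde a_j,\tilde q_j)$ be any pair $(a,q)$, with $a\ge n/\log n$ and $q$ a distribution on $\cZ^j$, such that
\begin{equation}\label{eq:feasible}
|f_j(T)-a\,q^{\otimes L}(T)|\le\omega_n\,\tilde\rho_j(T)^{1/2}\qquad\text{for all }T .
\end{equation}
Here $\tilde\rho_j$ is defined as $\rho_j$ is, with $\tilde q_1,\dots,\tilde q_{j-1},q$ in place of $q_1,\dots,q_j$. If there is no such pair, choose arbitrarily.

\emph{Step 3: consistency.} We show by induction that $\tilde q_j/q_j=1+O(n^{-\delta})$ for some $\delta>0$, and that $\tilde a_j/a_j\to1$. Assume this for all orders below $j$. Since $L=O(\log n)$, we have $\tilde q_i^{\otimes L}/p_i\to1$ uniformly for $i<j$. By \eqref{eq:types}, the pair $(a_j,q_j)$ then satisfies \eqref{eq:feasible}.

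Let $(a,q)$ be any solution, and write $X=a\,q^{\otimes L}(T)$ and $X_0=\kappa_j(T)$. We have $\tilde\rho_j(T)\le2\rho_j(T)+X\log n$. So \eqref{eq:types} and \eqref{eq:feasible} give
\[
|X-X_0|\le n^{o(1)}\big\{\rho_j(T)^{1/2}+X^{1/2}\big\}.
\]
The maximum of $\Phi$ in \eqref{eq:type} is positive: it equals $\chi_j(c)$ for $j\ge2$ and $1$ for $j=1$. So there are $\delta>0$ and a ball $\mathcal B$ in the interior of the simplex such that $X_0^2\ge n^{4\delta}\rho_j(T)$ for all types $T\in\mathcal B$. Since $\rho_j(T)\ge X_0/\Lambda$, also $X_0\ge n^{4\delta}/\Lambda$. For these types,
\[
|X/X_0-1|\le n^{-2\delta+o(1)}\big\{1+(X/X_0)^{1/2}\big\},
\]
and hence $X/X_0=1+O(n^{-\delta})$.

For any distinct $z,z'\in\cZ^j$, the ball $\mathcal B$ contains two types that differ by changing one column from $z$ to $z'$. The quotient of their values of $X/X_0$ is
\[
\frac{q(z')/q_j(z')}{q(z)/q_j(z)} .
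\]
So $q/q_j$ is constant up to a factor $1+O(n^{-\delta})$. Both $q$ and $q_j$ sum to one, so $q/q_j=1+O(n^{-\delta})$. Returning to any type in $\mathcal B$, we get $a/a_j=1+O(Ln^{-\delta})$. This completes the induction.

If $\mu$ has unbounded support, every $\phi_k(\mu)$ is positive. The last claim then follows by using $\tilde a_k$ in place of $\hat a_k$ in the proof of Theorem~\ref{thm:main}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

\begin{proof}
(a) Under $p_s$, the law of large numbers gives $\log(p_s/p_1^{\otimes s})=(cI_s+o_P(1))\log n$. Recall that $J_s/n=\int g_sp_s$ and $g_s\le\min\{1,n^{1-s}p_s/p_1^{\otimes s}\}$. So $J_s/n\to0$ if $cI_s<s-1$. Likewise $g_2\to1$ in probability, and $J_2/n\to1$, if $cI_2>1$. Apply Proposition~\ref{prop:link}.

(b) Let $Z_1,Z_2,\dots$ be the values of one field in the records of one entity. The increment $I_k-I_{k-1}$ is the mutual information between $Z_k$ and $(Z_1,\dots,Z_{k-1})$, which is nondecreasing in $k$ by exchangeability. As $I_1=0$, the ratio $I_k/(k-1)$ is nondecreasing. Therefore
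\[
\KL(q_k\,\|\,q_\pi)=I_k-\sum_{B\in\pi}I_{|B|}\ge(|\pi|-1)\frac{I_k}{k-1}.
\]
By \eqref{eq:jensen} and $\bar\alpha\le k$,
\[
c_k\le\max_{2\le\bar\alpha\le k}\frac{\bar\alpha-2}{\bar\alpha-1}\cdot\frac{k-1}{I_k}=\frac{k-2}{I_k}.
\]
This is at most $2/I_3$ for $k\ge3$.

The difference $I_3-2I_2$ is the conditional mutual information between $Z_2$ and $Z_3$ given $Z_1$. If it vanished, each $w_0(z\mid y)$ would have zero conditional variance given $Z_1$. The conditional law of $y$ given $Z_1$ has full support, so $w_0$ would not depend on $y$, a contradiction. Finally, taking $\alpha$ concentrated on the partition into singletons shows that $c_3>0$.

(c) Put $\epsilon=1-\beta$ and $\psi(z,z')=\one\{z=z'\}/\theta_z-1$. Then $w_0(z\mid y)=\theta_z\{1+\epsilon\psi(z,y)\}$. Averaging over $y$ gives $q_\pi=\theta^{\otimes k}(1+r_\pi)$, where
\[
r_\pi=\epsilon^2\sum_{B\in\pi}\ \sum_{i<j\in B}\psi(z_i,z_j)+O(\epsilon^3).
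\]
Under $\theta^{\otimes k}$, each $r_\pi$ has mean zero, and the variables $\psi(z_i,z_j)$ are orthogonal with variance $|\cZ|-1$. Let $\iota=(|\cZ|-1)\epsilon^4/2$. A second-order expansion gives $I_k=\binom k2\iota+O(\epsilon^5)$. For bounded exponents $\gamma_\pi$, it also gives
\[
\log\E\prod_\pi(1+r_\pi)^{\gamma_\pi}=\tfrac12\E\Big(\sum_\pi\gamma_\pi r_\pi\Big)^2-\tfrac12\sum_\pi\gamma_\pi\E r_\pi^2+O(\epsilon^6).
\]
Take $\gamma_\pi=2\cdot\one\{|\pi|=1\}-\alpha_\pi$, and let $y_{ij}$ be the $\alpha$-probability that $i$ and $j$ lie in different blocks. The partitions that join $i$ and $j$ have total exponent $1+y_{ij}$. Hence, uniformly in $\alpha$,
\[
\Gamma(\alpha)=\iota\sum_{i<j}y_{ij}(1+y_{ij})+O(\epsilon^5).
\]
The sum is bounded away from zero when $\bar\alpha\ge2$.

Let $y$ be the average of the $y_{ij}$. By convexity, the sum is at least $\binom k2y(1+y)$. Also
\[
k-|\pi|=\sum_{B\in\pi}(|B|-1)\ge\frac2k\sum_{B\in\pi}\binom{|B|}2,
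\]
which gives $\bar\alpha\le1+(k-1)y$. Both bounds are equalities when $\alpha$ is a mixture of the one-block partition and the partition into singletons. Thus, for fixed $k\ge3$,
\[
c_kI_2\to\max_{0<y\le1}\frac{(k-1)y-1}{\binom k2y(1+y)}=
\begin{cases}\dfrac16,&k=3,\\[2mm]\dfrac{2(\sqrt k-1)}{k(\sqrt k+1)},&k\ge4.\end{cases}
\]
The maximum is attained at $y=1$ for $k=3$, and at $y=1/(\sqrt k-1)$ for $k\ge4$. The second expression equals $1/6$ at $k=4$ and decreases in $k$. For all $k\ge12$ simultaneously, the proof of (b) gives $c_k\le(k-1)/I_k\le11/I_{12}$, and $11I_2/I_{12}\to11/66=1/6$. Hence $c^*I_2\to1/6$. Since $I_2\sim\iota$, the stated equivalent for $c^*$ follows.
\end{proof}

\end{document}
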